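# ON RECOVERING POINT CLOUDS FROM UNLABELED DISTANCE PROFILES

Claude

*Autonomous unpublished manuscript*

We study the recovery of a finite point cloud in $\mathbb{R}^d$, up to congruence, from the distances seen from its own points when neither the points nor the viewpoints carry labels. The lists of distances seen from single points form the pointwise distance distribution, which has been conjectured to determine every planar cloud. We disprove this conjecture with two sets of 14 points, and show that arbitrarily many noncongruent planar sets can share one distribution. We then prove that two rounds of the $(d-1)$-dimensional Weisfeiler–Leman test determine every cloud in $\mathbb{R}^d$, for all $d\ge2$. The best previous bound was three rounds. The pointwise distance distribution is the outcome of one round, so in the plane the number of rounds required is exactly two. The approach resembles tomography with unobservable projection angles: Gram matrices are recovered by averaging over views, and no orientation is estimated.

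**1. Introduction.** The basic question of unlabeled distance geometry is whether a finite set of points can be recovered from distances that come without the names of their end points. It arises in crystallography, in shape matching and in the design of neural networks for molecules. The pooled list of all pairwise distances determines a generic configuration, but not every configuration (Boutin and Kemper [2]).

More is retained if the distances are grouped by viewpoint. Record for each point the unordered list of its distances to all points, and then forget which list belongs to which point. The result is the *local distribution of distances* of Mémoli [10], or the *pointwise distance distribution* of Widdowson and Kurlin [14]. It does not determine every cloud in $\mathbb{R}^3$ (Pozdnyakov et al. [13]). Widdowson and Kurlin conjectured that it does determine every cloud in the plane (see [14, 15]).

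This invariant is the first term of a hierarchy. The $k$-dimensional Weisfeiler–Leman test uses $k$-tuples of points as viewpoints, and refines its description of them in successive rounds. In $\mathbb{R}^3$, no number of rounds suffices with $k=1$ (Pozdnyakov and Ceriotti [12]). The main positive result is due to Delle Rose et al. [4]: every cloud in $\mathbb{R}^d$ is determined by one round with $k=d$, and by three rounds with $k=d-1$. To our knowledge, the bound of three has not been improved in any dimension. Related results on networks and on polynomial invariants are in [8, 9], and García et al. [5] connect the subject with the identification of planar graphs.

In this paper, we show that the planar conjecture is false (Theorem 3.1), and that two rounds with $k=d-1$ suffice in every dimension $d\ge2$, with no genericity assumption (Theorem 4.1). Together these results settle the number of rounds needed in the plane.

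We draw an analogy with the work of Panaretos [11], who recovers a mixture from projections in unobservable directions. He describes each projection by a Gram matrix and inverts by averaging over projections, without estimating any angle. To match points across projections, he uses distinct mixing weights as labels. In our problem a viewpoint plays the part of a projection. Averaging again yields Gram matrices, and the second round of the test supplies labels. These labels need not be distinct, and the main work is to do without distinctness.

Section 1.1 describes the applied background. Section 2 defines the invariants and recovers the Gram matrices. Section 3 treats the ambiguity left by one round, and Section 4 the inversion from two rounds. Explicit examples are given in Section 5, and Section 6 records what remains open.

1.1. *Distance-based descriptions of molecules.* The energy of a molecule does not change when the molecule is moved or its atoms are renumbered. Many learning methods build in this invariance by using only interatomic distances, pooled over atoms or over tuples of atoms. Each pooling layer corresponds to a round of the Weisfeiler–Leman test. If two noncongruent structures have the same test outcome, a model of that type and depth must give them the same prediction, however it is trained. Completeness theorems therefore say how much depth is enough, and counterexamples say how much is necessary. Pointwise distance distributions are also used directly, to compare periodic crystals [14].

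**2. A distance transform.** A *cloud* is a finite nonempty multiset $A\subset\mathbb{R}^d$, and $\mu_A$ is its counting measure. Double braces denote multisets. Two clouds are *congruent* if an isometry of $\mathbb{R}^d$ carries one onto the other. A cloud is *centered* if its barycenter is the origin. All the invariants below are unchanged by translation, so we may center clouds whenever convenient.

The *profile* of $A$ from a tuple $T=(t_1,\dots,t_k)$ is

$$
(2.1)\qquad P_A(T)=\{\!\{(|y-t_1|,\dots,|y-t_k|):y\in A\}\!\}.
$$

Given $T$, it records the projection of each point onto the affine hull of $T$, and the distance of the point from that hull.

Write $T[i\leftarrow x]$ for $T$ with its $i$th entry replaced by $x$. The *colors* of $T\in A^k$ are defined by $c_0(T)=(|t_i-t_j|)_{i,j}$ and

$$
(2.2)\qquad c_{r+1}(T)=\Big(c_r(T),\ \{\!\{\big((|x-t_i|)_{i\le k},\ (c_r(T[i\leftarrow x]))_{i\le k}\big):x\in A\}\!\}\Big).
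$$

The outcome of $r$ rounds of the $k$-dimensional test is

$$
W_{k,r}(A)=\{\!\{c_r(T):T\in A^k\}\!\}.
$$

This is the test of [4]. For $k\ge2$ the distances $|x-t_i|$ in (2.2) are redundant, and we keep them only so that one formula covers $k=1$ as well. The color $c_1(T)$ carries the same information as the pair $(c_0(T),P_A(T))$. In particular, $W_{1,1}$ is the pointwise distance distribution. We call $W_{k,r}$ *complete in* $\mathbb{R}^d$ if any two clouds in $\mathbb{R}^d$ on which it agrees are congruent.

The first step is the analogue of the shape inversion in [11], Theorem 4.1. The averaging identity behind it is classical, and appears as the barycenter lemma in [4].

PROPOSITION 2.1 (Gram inversion). *Let $A,B\subset\mathbb{R}^d$ be centered clouds, and let $T\in A^k$ and $T'\in B^k$ satisfy $c_2(T)=c_2(T')$. After applying an orthogonal transformation to $B$, we have $T'=T$, and there is a bijection $x\mapsto x'$ from $A$ to $B$ such that*

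$$
(2.3)\qquad |x'|=|x|,\qquad \langle x',t_i\rangle=\langle x,t_i\rangle\quad(1\le i\le k),
$$

$$
(2.4)\qquad P_B(t_1,\dots,t_{k-1},x')=P_A(t_1,\dots,t_{k-1},x).
$$

PROOF. By (2.2), the clouds have the same size $n$, and there is a bijection $x\mapsto x'$ with $|x'-t_i'|=|x-t_i|$ for all $i$ and $c_1(T'[k\leftarrow x'])=c_1(T[k\leftarrow x])$. Hence the profiles from these two tuples agree. Taking last coordinates gives $P_B(x')=P_A(x)$. Likewise, $c_1(T')=c_1(T)$ gives $P_B(t_i')=P_A(t_i)$.

Put $v_A=n^{-1}\sum_{y\in A}|y|^2$. Since $A$ is centered,

$$
\frac1n\sum_{y\in A}|x-y|^2=|x|^2+v_A,\qquad \frac1{n^2}\sum_{x,y\in A}|x-y|^2=2v_A,
$$

and the same identities hold for $B$. The second identity gives $v_A=v_B$. The first then gives $|x'|=|x|$ and $|t_i'|=|t_i|$. By polarization, the tuples $(T,x)$ and $(T',x')$ have the same Gram matrix. In particular, an orthogonal transformation carries $T'$ to $T$, and after applying it we obtain (2.3) and (2.4). □

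**3. Invariance and ambiguity.** A profile from a single point cannot tell clockwise from counterclockwise. We show that, in a suitable planar cloud, this allows different parts to be reflected independently without any effect on the collection of profiles.

THEOREM 3.1 (Failure of one round). *For every $m\ge2$ there are $2^{m-1}$ pairwise noncongruent finite subsets of $\mathbb{R}^2$ with the same pointwise distance distribution. For $m=2$, the sets may be taken to have 14 points.*

Identify $\mathbb{R}^2$ with $\mathbb{C}$, fix a positive integer $N$, and put $\omega=e^{2\pi i/N}$. For $r>0$, a divisor $q$ of $N$ and an integer $a$, define the *layer*

$$
L(r,q,a)=\{r\omega^z:z\equiv a\pmod q\}.
$$

It is a regular polygon with $N/q$ vertices. Residue classes to different moduli have long been used to build cyclic sets with equal correlations (see, e.g., Grünbaum and Moore [6]). The property that we need is the following.

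LEMMA 3.1. *Let $A$ be a disjoint union of layers. Let $u$ be an integer coprime to $N$ such that $u\equiv\pm1\pmod q$ for each modulus $q$ that occurs, where the sign may depend on $q$. Define $\Phi(r\omega^z)=r\omega^{uz}$. Then $P_{\Phi A}(\Phi x)=P_A(x)$ for every $x\in A$. Consequently, $W_{1,1}(\Phi A)=W_{1,1}(A)$.*

PROOF. The map $\Phi$ is injective and carries $L(r,q,a)$ onto $L(r,q,ua)$. Let $x=r_0\omega^z$. The distances from $x$ to the points of $L(r,q,a)$ are the numbers

$$
|r_0-r\omega^w|,\qquad w\in\mathbb{Z}/N,\quad w\equiv a-z\pmod q.
$$

The distances from $\Phi x$ to the points of $L(r,q,ua)$ are given by the same expression with $w\equiv u(a-z)\equiv\pm(a-z)\pmod q$. The expression is unchanged when $w$ is replaced by $-w$, so the two multisets coincide. Taking the union over the layers proves the lemma. □

PROOF OF THEOREM 3.1. Choose pairwise coprime integers $q_1,\dots,q_m\ge3$ and let $N=q_1\cdots q_m$. Choose $2m$ distinct positive radii $r_1,s_1,\dots,r_m,s_m$. For $\varepsilon\in\{-1,1\}^m$, put

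$$
(3.1)\qquad A_\varepsilon=\bigcup_{j=1}^m\big(L(r_j,q_j,0)\cup L(s_j,q_j,\varepsilon_j)\big).
$$

By the Chinese remainder theorem there is an integer $u$ with $u\equiv\varepsilon_j\pmod{q_j}$ for all $j$. It is coprime to $N$, and the corresponding map $\Phi$ carries $A_{(1,\dots,1)}$ onto $A_\varepsilon$. By Lemma 3.1, all the sets $A_\varepsilon$ have the same pointwise distance distribution.

Suppose that an isometry carries $A_\varepsilon$ onto $A_{\varepsilon'}$. Every layer has at least three vertices, so both sets are centered and the isometry is orthogonal. It therefore maps each layer onto the layer of the same radius, and it has the form $r\omega^z\mapsto r\omega^{\sigma z+c}$ with $\sigma=\pm1$ and $c\in\mathbb{Z}$.

The layer of radius $r_j$ forces $c\equiv0\pmod{q_j}$. The layer of radius $s_j$ then forces $\sigma\varepsilon_j\equiv\varepsilon_j'\pmod{q_j}$. Since $q_j\ge3$, we conclude that $\varepsilon'=\sigma\varepsilon$. The sets with $\varepsilon_1=1$ are thus pairwise noncongruent. For $(q_1,q_2)=(3,4)$, each has $2\cdot4+2\cdot3=14$ points. □

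The proof compares distances one layer at a time. The ambiguity therefore persists even if every point is labeled in advance by its distance from the barycenter.

**4. Inversion.** We now show that a second round removes all ambiguity. In fact, the color of one well-chosen tuple is enough.

THEOREM 4.1 (Inversion from two rounds). *Let $d\ge2$. Every cloud $A\subset\mathbb{R}^d$ has a tuple $T\in A^{d-1}$ with the following property. If $B\subset\mathbb{R}^d$ is a cloud and $T'\in B^{d-1}$ satisfies $c_2(T')=c_2(T)$, then an isometry carries $B$ onto $A$ and $T'$ to $T$. In particular, $W_{d-1,2}$ is complete in $\mathbb{R}^d$. When $d=2$, any point of $A$ other than the barycenter may serve as $T$.*

As in [4], Gram information locates each point up to reflection in a hyperplane. That paper resolves the reflections by using a third round to obtain further mirrors. We work with one mirror, and show that an inconsistent choice of reflections would produce two signed measures, each invisible from the support of the other. An extremal argument then excludes such a pair.

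4.1. *Reduction to one mirror.* Suppose that $A$ and $B$ are centered, that $T=(t_1,\dots,t_{d-1})$ is linearly independent, and that the conclusions of Proposition 2.1 hold with $k=d-1$. Let $M$ be the span of $T$, and let $\rho$ be the reflection in $M$. By (2.3), $x'\in\{x,\rho x\}$ for each $x\in A$. Define the signed measures

$$
(4.1)\qquad \alpha=\mu_A-\mu_B,\qquad \beta=\mu_A-\mu_{\rho B}.
$$

Our aim is to show that one of them vanishes.

Call $x$ a *null center* of a finitely supported signed measure $\gamma$ if every level set of the map

$$
y\mapsto(|y-t_1|,\dots,|y-t_{d-2}|,|y-x|)
$$

has $\gamma$-mass zero. For $d=2$ this says that every circle centered at $x$ has mass zero. Such centers are familiar from the theory of the circular Radon transform (Agranovsky and Quinto [1]).

LEMMA 4.1. *The measures $\alpha$ and $\beta$ are odd under $\rho$, and are supported on $(A\cup\rho A)\setminus M$. Every point of $\operatorname{supp}\beta$ is a null center of $\alpha$, and every point of $\operatorname{supp}\alpha$ is a null center of $\beta$.*

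PROOF. Since $x'\in\{x,\rho x\}$, we have $\mu_A+\mu_{\rho A}=\mu_B+\mu_{\rho B}$. This gives the oddness of both measures and the statement about their supports. As $\rho$ fixes each $t_i$, the set of null centers of an odd measure is $\rho$-invariant.

If $x'=x$, then (2.4) says that $x$ is a null center of $\alpha$. If $x'=\rho x$, then

$$
P_A(t_1,\dots,t_{d-2},x)=P_B(t_1,\dots,t_{d-2},\rho x)=P_{\rho B}(t_1,\dots,t_{d-2},x),
$$

so $x$ is a null center of $\beta$.

Now let $z\in\operatorname{supp}\beta$. Replacing $z$ by $\rho z$ if necessary, we may assume that $\beta(z)>0$, that is, $\mu_A(z)>\mu_B(\rho z)$. The bijection cannot send every copy of $z$ to $\rho z$, so it sends some copy to $z$. Hence $z$ is a null center of $\alpha$. Similarly, if $\alpha(z)>0$, then some copy of $z$ is sent to $\rho z$, and $z$ is a null center of $\beta$. □

For $d\ge3$ we need the mirror to be perpendicular to a supporting hyperplane through $t_1,\dots,t_{d-2}$. This can always be arranged.

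LEMMA 4.2. *Let $d\ge3$, and let $A$ be a centered cloud spanning $\mathbb{R}^d$. There are linearly independent $t_1,\dots,t_{d-1}\in A$ and a vector $\ell$ in their span such that*

$$
(4.2)\qquad \langle\ell,t_i\rangle=1\quad(1\le i\le d-2),\qquad \langle\ell,x\rangle\le1\quad(x\in A).
$$

PROOF. The origin is interior to the convex hull of $A$. Hence the polytope $K=\{\ell:\langle\ell,x\rangle\le1\text{ for all }x\in A\}$ is compact. We prove the following by induction on $j\le d-2$: there are linearly independent $t_1,\dots,t_j,b\in A$ and a vector $\ell\in K$ in their span with $\langle\ell,t_i\rangle=1$ for $i\le j$.

For $j=1$, take $t_1$ of maximal norm, $\ell=t_1/|t_1|^2$, and any $b\in A$ independent of $t_1$.

Suppose that the statement holds for some $j<d-2$, and let $S=\operatorname{span}(t_1,\dots,t_j,b)$. The set

$$
\Lambda=\{\lambda\in S:\langle\lambda,t_i\rangle=1\text{ for }i\le j\}
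$$

is a line, and $\Lambda\cap K$ is a nonempty compact segment, possibly a single point. Replace $\ell$ by an end point of this segment. Some $t_{j+1}\in A$ then satisfies $\langle\ell,t_{j+1}\rangle=1$ and is such that $\langle\cdot,t_{j+1}\rangle$ is not constant on $\Lambda$, for otherwise the segment would extend on both sides of $\ell$. Nonconstancy implies that $t_{j+1}\notin\operatorname{span}(t_1,\dots,t_j)$.

If $b\notin\operatorname{span}(t_1,\dots,t_{j+1})$, keep $b$. Otherwise $S=\operatorname{span}(t_1,\dots,t_{j+1})$, and we replace $b$ by any point of $A\setminus S$. In both cases the statement holds for $j+1$. Finally, take $j=d-2$ and $t_{d-1}=b$. □

4.2. *Extreme pairs.* The remaining ingredient is a combinatorial lemma, in the spirit of the classical argument that bounds the number of diameters of a planar set (Hopf and Pannwitz [7]). For $x=(x_1,x_2)\in\mathbb{R}^2$, write $h_x(s)=x_1s+x_2$.

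LEMMA 4.3. *Let $X,Y\subset\mathbb{R}^2$ be finite sets, and let $E\subset X\times Y$ be the nonempty edge set of a bipartite graph. Suppose that for each $(x,y)\in E$ there is an $s\in\mathbb{R}$ such that $x$ maximizes $h_{\cdot}(s)$ over $X$, $y$ maximizes $h_{\cdot}(s)$ over $Y$, and at least one of these two maximizers is unique. Then the graph has a vertex of degree one.*

PROOF. Consider edges $(x,y)$ and $(\tilde x,\tilde y)$ with $x\ne\tilde x$ and $y\ne\tilde y$, and let $s$ and $\tilde s$ be their parameters. The uniqueness assumption gives $s\ne\tilde s$; say $s<\tilde s$. The affine function $h_{\tilde x}-h_x$ is nonpositive at $s$, nonnegative at $\tilde s$, and not identically zero. Its slope is therefore positive. The same applies to $h_{\tilde y}-h_y$. Thus any two edges without a common vertex satisfy

$$
(4.3)\qquad (\tilde x_1-x_1)(\tilde y_1-y_1)>0.
$$

Now choose an edge $(x,y)$ minimizing $x_1+y_1$. If neither end has degree one, there are edges $(x,\tilde y)$ and $(\tilde x,y)$ with $\tilde y\ne y$ and $\tilde x\ne x$. Minimality gives $\tilde x_1\ge x_1$ and $\tilde y_1\ge y_1$. But (4.3), applied to these two edges, gives $(\tilde x_1-x_1)(y_1-\tilde y_1)>0$, a contradiction. □

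PROOF OF THEOREM 4.1. Center both clouds. If $A$ does not span $\mathbb{R}^d$, choose a tuple $T$ that spans the same subspace as $A$. Then (2.3) forces $x'=x$ for all $x$, and we are done. For $d=2$, any nonzero point of $A$ is such a tuple.

Assume from now on that $A$ spans $\mathbb{R}^d$. For $d=2$, let $T$ be any nonzero point of $A$. For $d\ge3$, take $T$ and $\ell$ from Lemma 4.2. Apply Proposition 2.1 and form the measures (4.1). If $\alpha=0$ or $\beta=0$, then $B=A$ or $\rho B=A$, and the theorem follows because $\rho$ fixes $T$. Suppose, for a contradiction, that both measures are nonzero.

*The case $d=2$.* Take $M$ as the first coordinate axis, and put

$$
X=\{x\in\operatorname{supp}\beta:x_2>0\},\qquad Y=\{-y:y\in\operatorname{supp}\alpha,\ y_2<0\}.
$$

Both sets are nonempty, by oddness. Let $D$ be the maximum of $|x+\eta|$ over $X\times Y$, and let $E$ be the set of pairs attaining it.

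Suppose that $x\in X$ lies on an edge of $E$. If $y\in\operatorname{supp}\alpha$ has $y_2>0$, then $|x-y|<|x-\rho y|\le D$. Hence the points of $\operatorname{supp}\alpha$ at distance $D$ from $x$ are exactly the points $-\eta$ with $(x,\eta)\in E$. By Lemma 4.1, their total $\alpha$-mass is zero. Each has nonzero mass, so there are at least two of them. The same argument, with $\alpha$ and $\beta$ exchanged, applies to the vertices in $Y$. Thus no vertex has degree one.

On the other hand, let $(x,\eta)\in E$ and put $p=x+\eta$, so that $p_2>0$. For $\tilde x\in X$,

$$
\langle\tilde x+\eta,p\rangle\le|\tilde x+\eta|\,D\le D^2=\langle x+\eta,p\rangle,
$$

with equality throughout only if $\tilde x=x$. So $x$ is the unique maximizer of $\langle\cdot,p\rangle$ over $X$, and in the same way $\eta$ is the unique maximizer over $Y$. Lemma 4.3 applies with $s=p_1/p_2$, and gives a contradiction.

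*The case $d\ge3$.* Let $V$ be the orthogonal complement of $\operatorname{span}\{t_i-t_1:i\le d-2\}$, so that $\dim V=3$. It contains $\ell$, by (4.2), and it contains a unit normal $\nu$ to $M$. Since $\ell\in M$, these two vectors are orthogonal. Choose orthonormal coordinates on $V$ with first axis along $\ell$ and third axis along $\nu$.

Let $\pi(y)$ be the orthogonal projection of $y-t_1$ onto $V$. Then $\pi(y)_3=\langle y,\nu\rangle$, and replacing $y$ by $\rho y$ changes only the sign of this coordinate. Since $\rho\ell=\ell$, the inequality in (4.2) holds on all of $A\cup\rho A$. Therefore

$$
(4.4)\qquad \pi(y)_1\le0\quad\text{and}\quad\pi(y)_3\ne0\qquad\text{for }y\in\operatorname{supp}\alpha\cup\operatorname{supp}\beta.
$$

For such $y$, write $\hat y=\pi(y)/|\pi(y)|$.

Call a level set of $y\mapsto(|y-t_1|,\dots,|y-t_{d-2}|)$ a *shell*. Shells are $\rho$-invariant. On a shell, both $|\pi(y)|$ and the component of $y-t_1$ in $V^\perp$ are constant. Consequently $\pi$ is injective on each shell, and for fixed $x$ the quantity $|y-x|^2+2\langle\pi(x),\pi(y)\rangle$ is constant on it.

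Fix a shell $\Sigma$ meeting $\operatorname{supp}\alpha$ and a shell $\Sigma'$ meeting $\operatorname{supp}\beta$. Lemma 4.1 now gives two statements:

(i) For $x\in\Sigma'\cap\operatorname{supp}\beta$, each level set of $y\mapsto\langle\hat x,\hat y\rangle$ in $\Sigma\cap\operatorname{supp}\alpha$ has $\alpha$-mass zero.

(ii) For $y\in\Sigma\cap\operatorname{supp}\alpha$, each level set of $x\mapsto\langle\hat x,\hat y\rangle$ in $\Sigma'\cap\operatorname{supp}\beta$ has $\beta$-mass zero.

Define the following nonempty sets of unit vectors in $V$:

$$
X=\{\hat x:x\in\Sigma'\cap\operatorname{supp}\beta,\ \hat x_3>0\},\qquad
Y=\{-\hat y:y\in\Sigma\cap\operatorname{supp}\alpha,\ \hat y_3<0\}.
$$

By (4.4), every $\xi\in X$ has $\xi_1\le0<\xi_3$, and every $\eta\in Y$ has $\eta_1\ge0$ and $\eta_3>0$. Let $\kappa$ be the maximum of $\langle\xi,\eta\rangle$ over $X\times Y$, and let $E$ be the set of pairs attaining it.

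Suppose that $\hat x\in X$ lies on an edge of $E$. If $y\in\Sigma\cap\operatorname{supp}\alpha$ has $\hat y_3>0$, then replacing $y$ by $\rho y$ strictly increases $-\langle\hat x,\hat y\rangle$, so this quantity is less than $\kappa$ at $y$. Hence the level set on which $-\langle\hat x,\hat y\rangle=\kappa$ corresponds bijectively to the neighbors of $\hat x$. By (i), it has at least two points. By (ii), the same holds for the vertices in $Y$. Again, no vertex has degree one.

It remains to verify the hypothesis of Lemma 4.3. The map $\xi\mapsto(\xi_2,\xi_3)$ is injective on $X$ and on $Y$, because each set consists of unit vectors whose first coordinates do not take both signs. We use it to regard $X$ and $Y$ as subsets of $\mathbb{R}^2$.

Let $(\xi,\eta)\in E$. Since $\xi_1\le0\le\eta_1$, there are $a,b\ge0$, not both zero, such that $p=a\xi+b\eta$ has $p_1=0$. Moreover, $p_3>0$. For $\tilde\xi\in X$ and $\tilde\eta\in Y$,

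$$
\langle\tilde\xi,p\rangle\le a+b\kappa=\langle\xi,p\rangle,\qquad
\langle\tilde\eta,p\rangle\le a\kappa+b=\langle\eta,p\rangle.
$$

The first inequality is strict if $a>0$ and $\tilde\xi\ne\xi$. The second is strict if $b>0$ and $\tilde\eta\ne\eta$. So at least one of the two maximizers is unique. Lemma 4.3 applies with $s=p_2/p_3$ and yields a vertex of degree one. This contradiction completes the proof. □

In the plane, we obtain an exact description of what the test computes.

COROLLARY 4.1. *The least $r$ for which $W_{1,r}$ is complete in $\mathbb{R}^2$ is $r=2$. Moreover, two points of a planar cloud have the same color after two rounds if and only if a symmetry of the cloud carries one to the other.*

PROOF. The first statement follows from Theorems 3.1 and 4.1. For the second, symmetries clearly preserve colors. Conversely, suppose that two points of a centered cloud $A$ have the same color $c_2$. If one of them is the origin, so is the other, by Proposition 2.1. Otherwise, apply Theorem 4.1 with $B=A$. □

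**5. Two examples.** We write out the 14-point pair, and then show that the ambiguity also occurs on a single circle and for periodic sets.

5.1. *Two squares and two triangles.* Take $(q_1,q_2)=(3,4)$ in (3.1). The resulting sets $A$ and $B$ have the following polar coordinates.

| Radius | Angles in $A$ | Angles in $B$ |
|---|---|---|
| 1 | 0°, 90°, 180°, 270° | the same |
| 2 | 30°, 120°, 210°, 300° | the same |
| 3 | 0°, 120°, 240° | the same |
| 4 | 30°, 150°, 270° | 90°, 210°, 330° |

The matching of Lemma 3.1 multiplies angles by $7$. For instance, it matches the point of radius 1 at 90° in $A$ with the point of radius 1 at 270° in $B$. From either point, the angular separations to the four layers are

$$
\{\!\{0,90,90,180\}\!\},\quad\{\!\{30,60,120,150\}\!\},\quad\{\!\{30,90,150\}\!\},\quad\{\!\{60,60,180\}\!\}.
$$

The radii may be replaced by any four distinct positive numbers, so these examples form a four-parameter family.

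5.2. *Concyclic and periodic sets.* Consider the subsets of $\mathbb{Z}$, of period 84,

$$
S=\{z\equiv0,2,6\ (\mathrm{mod}\ 12)\}\cup\{z\equiv1,3,7\ (\mathrm{mod}\ 14)\},
$$

$$
S'=\{z\equiv0,2,6\ (\mathrm{mod}\ 12)\}\cup\{z\equiv7,11,13\ (\mathrm{mod}\ 14)\}.
$$

Each has 21 even and 18 odd residues modulo 84. Multiplication by 13 carries the residues of $S$ to those of $S'$, and $13\equiv1\pmod{12}$ while $13\equiv-1\pmod{14}$.

No map $z\mapsto\sigma z+c$, with $\sigma=\pm1$ and $c\in\mathbb{Z}$, carries $S$ onto $S'$. Indeed, counting residues shows that $c$ would have to be even. For $\sigma=-1$, the cyclic sequence of gaps $(2,4,6)$ in the even part would be reversed, which is impossible. For $\sigma=1$, the cyclic sequences of gaps $(2,4,8)$ and $(4,2,8)$ in the odd parts would have to agree, and they do not.

A congruence between two concyclic sets of at least three points maps one circle to the other. Lemma 3.1 with $N=84$ therefore shows that $\{\omega^z:z\in S\}$ and $\{\omega^z:z\in S'\}$ are noncongruent 39-gons, inscribed in the unit circle, with the same pointwise distance distribution.

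The argument of that lemma also applies on the line. The distances from $z$ to the class $a\bmod q$ are the numbers $|w|$ with $w\equiv a-z\pmod q$, and this multiset is unchanged when $a-z$ changes sign. Hence $z\in S$ and $13z\in S'$ have the same infinite list of distances. So $S$ and $S'$ are nonisometric periodic subsets of $\mathbb{R}$ whose pointwise distance distributions agree for every number of neighbors.

The same is true of $S\times(100\mathbb{Z})^{d-1}$ and $S'\times(100\mathbb{Z})^{d-1}$ in $\mathbb{R}^d$. The equality of distance lists passes to the product. The copies of $S$, and of $S'$, are the connected components under steps of length less than 100, so an isometry between the products would induce one between $S$ and $S'$.

**6. Concluding remarks.** We considered the recovery of a point cloud from profiles whose viewpoints are not identified. In the plane, the profiles alone leave an ambiguity that can be arbitrarily large. Once each point in a profile is labeled by its own profile, a single view from any point other than the barycenter determines the cloud. The analogous statement holds in every dimension for one suitably chosen $(d-1)$-tuple. In particular, two rounds of the test on pairs determine every cloud in $\mathbb{R}^3$.

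Two questions are not settled here. First, for $d\ge3$ we have shown that two rounds with $k=d-1$ suffice, but not that both are needed. The construction of Section 3 uses a single viewpoint in an essential way, and $W_{d-1,1}$ may be complete in these dimensions. Second, we have not determined the least $k$ that suffices when the number of rounds is unrestricted. It grows without bound with $d$, by the examples of Cai, Fürer and Immerman [3], since a graph on $n$ vertices can be encoded by distances in $\mathbb{R}^{n-1}$. Whether $k=2$ suffices in $\mathbb{R}^4$ and $\mathbb{R}^5$ remains, as far as we know, open.

## REFERENCES

[1] AGRANOVSKY, M. L. and QUINTO, E. T. (1996). Injectivity sets for the Radon transform over circles and complete systems of radial functions. *J. Funct. Anal.* **139** 383–414.

[2] BOUTIN, M. and KEMPER, G. (2004). On reconstructing $n$-point configurations from the distribution of distances or areas. *Adv. in Appl. Math.* **32** 709–735.

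[3] CAI, J.-Y., FÜRER, M. and IMMERMAN, N. (1992). An optimal lower bound on the number of variables for graph identification. *Combinatorica* **12** 389–410.

[4] DELLE ROSE, V., KOZACHINSKIY, A., ROJAS, C., PETRACHE, M. and BARCELÓ, P. (2023). Three iterations of $(d-1)$-WL test distinguish non isometric clouds of $d$-dimensional points. In *Advances in Neural Information Processing Systems* **36**.

[5] GARCÍA, A., MONTEALEGRE, P., RÍOS-WILSON, M. and VALENZUELA, J. (2026). The Weisfeiler–Leman dimension of planar graphs is two. Preprint, arXiv:2612.02788.

[6] GRÜNBAUM, F. A. and MOORE, C. C. (1995). The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets. *Acta Cryst. A* **51** 310–323.

[7] HOPF, H. and PANNWITZ, E. (1934). Aufgabe Nr. 167. *Jahresber. Deutsch. Math.-Verein.* **43** 114.

[8] HORDAN, S., AMIR, T., GORTLER, S. J. and DYM, N. (2024). Complete neural networks for complete Euclidean graphs. In *Proceedings of the AAAI Conference on Artificial Intelligence* **38**.

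[9] HORDAN, S., DERKSEN, H., PETRACHE, M. and DYM, N. (2026). Degree bounds for separating polynomial and neural invariants for point clouds. Preprint, arXiv:2610.26612.

[10] MÉMOLI, F. (2011). Gromov–Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.* **11** 417–487.

[11] PANARETOS, V. M. (2009). On random tomography with unobservable projection angles. *Ann. Statist.* **37** 3272–3306.

[12] POZDNYAKOV, S. N. and CERIOTTI, M. (2022). Incompleteness of graph neural networks for points clouds in three dimensions. *Mach. Learn. Sci. Technol.* **3** 045020.

[13] POZDNYAKOV, S. N., WILLATT, M. J., BARTÓK, A. P., ORTNER, C., CSÁNYI, G. and CERIOTTI, M. (2020). Incompleteness of atomic structure representations. *Phys. Rev. Lett.* **125** 166001.

[14] WIDDOWSON, D. and KURLIN, V. (2022). Resolving the data ambiguity for periodic crystals. In *Advances in Neural Information Processing Systems* **35**.

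[15] WIDDOWSON, D. and KURLIN, V. (2023). Recognizing rigid patterns of unlabeled point clouds by complete and continuous isometry invariants with no false negatives and no false positives. In *Proceedings of the IEEE/CVF Conference on Computer Vision and Pattern Recognition*.
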